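\documentclass[reqno,12pt]{amsart}
\usepackage{geometry}
\usepackage{mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hm}{\mathcal{H}^{n-1}}

\begin{document}

\title[$L_p$ Affine Surface Area: A Short Proof]{A Short Proof of the Curvature Measure Formula for $L_p$ Affine Surface Area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Zhao's formula expressing $L_p$ affine surface area as an infimum of integrals against curvature measures, for every $p>0$ and without smoothness assumptions. No minimizing sequence is constructed. Instead, one perturbation shows that any almost minimizer gives almost equality in H\"older's inequality. The classical fact about curvature measures on which the formula rests is also proved, and the equivalence with the other standard definitions is obtained as a by-product.
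\end{abstract}

\maketitle

\section{Introduction}
\label{sec_intro}

Affine surface area was extended from smooth to arbitrary convex bodies by Leichtwei{\ss} \cite{Le86}, Sch\"utt \& Werner \cite{SW90}, and Lutwak \cite{Lu91}. Their constructions look quite different, and it took the work of Leichtwei{\ss} \cite{Le89}, Sch\"utt \cite{Sc93}, Dolzmann \& Hug \cite{DH}, and Hug \cite{Hu96} to explain why they agree. The survey \cite{SW22} gives the history. The $L_p$ version of the notion is due to Lutwak \cite{Lu96}.

Fix $p>0$ and a convex body $K\subset\R^n$ having the origin as an interior point. We write $h_K$ for its support function, $\nu_K$ for its Gauss map, $H_K$ for its generalized Gauss curvature, $F_K$ for its generalized curvature function, and $S_K$ for its surface area measure (see Section \ref{sec_prelim}). Three definitions of $L_p$ affine surface area are standard.

\begin{definition}[Sch\"utt \& Werner \cite{SW90} for $p=1$; Hug \cite{Hu96}]
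As an integral over the boundary,
\begin{equation}
\label{def_boundary}
\Omega_p(K)=\int_{\partial K}\left(\frac{H_K}{(h_K\circ\nu_K)^{(p-1)n/p}}\right)^{\frac{p}{n+p}}d\Hm.
\end{equation}
\end{definition}

\begin{definition}[Leichtwei{\ss} \cite{Le86} for $p=1$; Lutwak \cite{Lu96}, Hug \cite{Hu96}]
As an integral over the sphere,
\begin{equation}
\label{def_sphere}
\Omega_p(K)=\int_{S^{n-1}}\left(h_K^{1-p}F_K\right)^{\frac{n}{n+p}}d\Hm.
\end{equation}
\end{definition}

\begin{definition}[Lutwak \cite{Lu91,Lu96}]
As an infimum over positive continuous functions $h$ on $S^{n-1}$,
\begin{equation}
\label{def_lutwak}
\Omega_p(K)=\inf_h\left(\int_{S^{n-1}}h^n\,d\Hm\right)^{\frac{p}{n+p}}\left(\int_{S^{n-1}}h^{-p}h_K^{1-p}\,dS_K\right)^{\frac{n}{n+p}}.
\end{equation}
\end{definition}

Zhao \cite{Zh} found a fourth expression, in terms of the curvature measures $C_0(K,\cdot)$ and $C_{n-1}(K,\cdot)$. His theorem is the subject of this paper.

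\begin{theorem}[Zhao \cite{Zh}]
\label{thm_main}
If $p>0$ and the origin is an interior point of the convex body $K\subset\R^n$, then
\begin{multline*}
\int_{\partial K}\left(\frac{H_K}{(h_K\circ\nu_K)^{(p-1)n/p}}\right)^{\frac{p}{n+p}}d\Hm\\
=\inf_g\left(\int_{\partial K}g^{-n}\,dC_0(K,\cdot)\right)^{\frac{p}{n+p}}
\left(\int_{\partial K}g^p\,(h_K\circ\nu_K)^{1-p}\,dC_{n-1}(K,\cdot)\right)^{\frac{n}{n+p}},
\end{multline*}
with $g$ ranging over the positive continuous functions on $\partial K$.
\end{theorem}

For $p=1$ the support function drops out, so by translation the formula holds for every convex body.

H\"older's inequality bounds the integral by the infimum, and the work lies in the converse. The formal minimizer is $((h_K\circ\nu_K)^{p-1}H_K)^{1/(n+p)}$. It may vanish, be unbounded, or be discontinuous, and it takes no account of the singular part of $C_0(K,\cdot)$. The proof in \cite[Section 3]{Zh} repairs these defects in turn. It splits $\partial K$ into three sets, defines a sequence of functions piecewise, truncates them, approximates the result by Lusin's theorem, truncates again, and controls both integrals through two successive limits.

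The same identity for two abstract measures is known in information theory as a variational formula for R\'enyi divergence; see Birrell, Dupuis, Katsoulakis, Rey-Bellet \& Wang \cite[Theorem 3.1]{BDKRW}. Their proof also truncates the formal optimizer and then applies Lusin's theorem. The link between R\'enyi divergence and $L_p$ affine surface area was found by Werner \cite{We}.

The proof given here dispenses with the whole construction. A minimizer $g$, if there were one, would make the measures
\[
g^{-n}\,dC_0(K,\cdot)\qquad\text{and}\qquad g^p\,(h_K\circ\nu_K)^{1-p}\,dC_{n-1}(K,\cdot)
\]
proportional, and this is the equality case of H\"older's inequality. Comparing $g$ with $ge^{t\varphi}$ shows that an almost minimizer makes them almost proportional, which is enough. The functional is evaluated only at continuous functions, and no separate estimates are needed where the curvature is zero, large, or singular. Regularity of Borel measures enters only through the usual formula for the norm of a signed measure.

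This argument occupies Section \ref{sec_proof}. The principle that almost minimizers are almost critical is familiar from Ekeland \cite{Ek}, although his theorem is not needed. The estimates we meet are versions of classical comparisons between Hellinger integrals and total variation, one of them of Pinsker type; see Gilardoni \cite{Gi} and van Erven \& Harremo\"es \cite{EH}. What appears to be new is their use to identify the infimum.

The only geometric input is the classical description of the absolutely continuous part of $C_0(K,\cdot)$, which is quoted without proof in \cite{Zh}. So that no difficulty is left in that citation, we prove it in Section \ref{sec_lip}. Section \ref{sec_further} is not needed for Theorem \ref{thm_main}. It shows that the same tools quickly give the equivalence of \eqref{def_boundary}, \eqref{def_sphere} and \eqref{def_lutwak}, and hence the further equivalences established in \cite[Sections 5--7]{Zh}.

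\section{Preliminaries}
\label{sec_prelim}

Our reference for convex bodies is Schneider \cite{Sch}. On hypersurfaces, ``null'' and ``almost every'' refer to the Hausdorff measure $\Hm$. For $E\subset\partial K$, let $\nu(K,E)$ consist of the outer unit normals of $K$ at points of $E$. For $\omega\subset S^{n-1}$, let $\tau(K,\omega)$ consist of the boundary points having an outer unit normal in $\omega$. On Borel sets,
\[
C_0(K,E)=\Hm(\nu(K,E)),\quad C_{n-1}(K,E)=\Hm(E),\quad S_K(\omega)=\Hm(\tau(K,\omega)).
\]

A convex function is called \emph{twice differentiable} at a point if it has a second order Taylor expansion there. Suppose $x_0\in\partial K$ has a unique outer unit normal $u_0=\nu_K(x_0)$. Near $x_0$, the boundary consists of the points
\begin{equation}
\label{eq_graph}
x_0+y-f(y)u_0,\qquad y\in u_0^\perp\text{ small},
\end{equation}
where $f\ge0$ is convex and $f(o)=0$. If $f$ is twice differentiable at $o$ with Hessian $A$, then $x_0$ is called \emph{normal}, and $H_K(x_0)=\det A$. If $h_K$ is twice differentiable at $u\in S^{n-1}$, then its Hessian maps $u^\perp$ into itself, and $F_K(u)$ is the determinant of this restriction. In that case $\tau(K,\{u\})$ is the single point $\nabla h_K(u)$.

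By Alexandrov's theorem \cite{Al,Sch}, almost every boundary point is normal, and $h_K$ is twice differentiable at almost every point of $S^{n-1}$. Each of $\nu_K$, $H_K$, $F_K$ is a Borel function outside a Borel null set.

The following classical fact (see, e.g., Hug \cite{Hu98}) is proved in Section \ref{sec_lip}.

\begin{prop}
\label{prop_decomp}
For every convex body $K$ there is a Borel null set $N\subset\partial K$ such that $dC_0(K,\cdot)=H_K\,d\Hm$ on $\partial K\setminus N$.
\end{prop}

Finally, a finite signed Borel measure $\rho$ on a compact metric space $X$ has total variation norm
\begin{equation}
\label{eq_norm}
\|\rho\|=|\rho|(X)=\sup\left\{\int_X\varphi\,d\rho:\varphi\in C(X),\ |\varphi|\le1\right\}.
\end{equation}
To recall why, choose a closed subset of each part of a Hahn decomposition, omitting a total $|\rho|$-mass of at most $\varepsilon$. A continuous $\varphi:X\to[-1,1]$ equal to $1$ and $-1$ on these two sets has integral at least $|\rho|(X)-2\varepsilon$.

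\section{Almost Minimizers and $L_p$ Affine Surface Area}
\label{sec_proof}

It is convenient to state the argument for two arbitrary measures.

\begin{lemma}
\label{lemma_main}
Let $p,q>0$, $\alpha=\frac{p}{p+q}$ and $\beta=\frac{q}{p+q}$. Let $\mu$ and $\lambda$ be non-zero finite Borel measures on a compact metric space $X$, with $d\mu=f\,d\lambda$ outside a Borel set $N$ satisfying $\lambda(N)=0$. For positive $g\in C(X)$ put
\[
L(g)=\left(\int g^{-q}\,d\mu\right)^{\alpha}\left(\int g^{p}\,d\lambda\right)^{\beta}.
\]
Then $\int f^\alpha\,d\lambda=\inf_gL(g)$.
\end{lemma}

\begin{proof}
Write $I=\int f^\alpha\,d\lambda$ and $m=\inf_g L(g)$. Given $g$, form the probability measures
\[
dP=\frac{g^{-q}\,d\mu}{\int g^{-q}\,d\mu},\qquad dQ=\frac{g^{p}\,d\lambda}{\int g^{p}\,d\lambda},
\]
and let $\delta=\|P-Q\|\in[0,2]$. On $X\setminus N$ they have $\lambda$-densities $r$ and $s$, and $f^\alpha=L(g)\,r^\alpha s^\beta$ because $q\alpha=p\beta$. Integrating
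\[
s-|r-s|\le\min\{r,s\}\le r^\alpha s^\beta\le\alpha r+\beta s
\]
over $X\setminus N$, where $r$ has integral at most $1$ and $s$ has integral $1$, gives
\begin{equation}
\label{eq_first}
(1-\delta)L(g)\le I\le L(g).
\end{equation}

Now let $\varphi\in C(X)$ with $|\varphi|\le1$, and let $0\le t\le1$. The arithmetic--geometric mean inequality and the bound $e^y\le1+y+y^2$ for $|y|\le1$ give
\begin{align*}
\frac{m}{L(g)}\le\frac{L(ge^{t\varphi/(p+q)})}{L(g)}
&=\left(\int e^{-\beta t\varphi}\,dP\right)^\alpha\left(\int e^{\alpha t\varphi}\,dQ\right)^\beta\\
&\le\alpha\int e^{-\beta t\varphi}\,dP+\beta\int e^{\alpha t\varphi}\,dQ\\
&\le1-\alpha\beta t\int\varphi\,d(P-Q)+\alpha\beta t^2.
\end{align*}
Taking $t=\delta/2$ and optimizing over $\varphi$ by \eqref{eq_norm}, we obtain
\begin{equation}
\label{eq_second}
m\le\left(1-\tfrac14\alpha\beta\delta^2\right)L(g).
\end{equation}

By \eqref{eq_first}, $0\le I\le m$, so we may assume $m>0$. Along any sequence with $L(g)\to m$, inequality \eqref{eq_second} forces $\delta\to0$, and then \eqref{eq_first} gives $m\le I$.
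\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Since the origin is interior to $K$, the function $w=(h_K\circ\nu_K)^{1-p}$ lies between two positive constants. Apply Lemma \ref{lemma_main} on $X=\partial K$ with $q=n$, $\mu=C_0(K,\cdot)$ and $d\lambda=w\,dC_{n-1}(K,\cdot)$. The infimum is then the one in the theorem. By Proposition \ref{prop_decomp} we may take $f=H_K/w$, and
\[
\int f^\alpha\,d\lambda=\int_{\partial K}H_K^{\frac{p}{n+p}}\,w^{\frac{n}{n+p}}\,d\Hm
\]
is the integral in the theorem.
\end{proof}

\begin{remark}
When $\Omega_p(K)>0$, inequalities \eqref{eq_first} and \eqref{eq_second} also identify the minimizing sequences: they are exactly those for which $\|P-Q\|\to0$.
\end{remark}

\section{Two Lipschitz Maps on a Parallel Surface}
\label{sec_lip}

Here we prove Proposition \ref{prop_decomp}. We take $n\ge2$, the statement being trivial for $n=1$. The method, which parametrizes boundary points and their normals by an outer parallel surface, is standard. It underlies the normal bundle description of curvature measures in Z\"ahle \cite{Za} and Hug \cite{Hu98}.

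We use Rademacher's theorem and the area formula in the following form (see \cite[3.1.6, 3.2.5, 3.2.20]{Fe}). Let $M\subset\R^n$ be a compact $C^1$ hypersurface. A Lipschitz map $\psi:M\to\R^n$ is differentiable almost everywhere; write $J\psi=\det(D\psi^*D\psi)^{1/2}$. If $\Hm$ almost every point of $\psi(M)$ has only one preimage, then
\begin{equation}
\label{eq_area}
\int_G(\varphi\circ\psi)\,J\psi\,d\Hm=\int_{\psi(G)}\varphi\,d\Hm
\end{equation}
for all Borel sets $G\subset M$ and Borel functions $\varphi\ge0$.

We also need the familiar fact that, if a convex function $f$ is twice differentiable at $y_0$ with Hessian $A$, then all its subgradients $v\in\partial f(y)$ satisfy
\begin{equation}
\label{eq_subgradient}
v=\nabla f(y_0)+A(y-y_0)+o(|y-y_0|)\qquad\text{as }y\to y_0.
\end{equation}
Indeed, we may assume $y_0=o$ and $\nabla f(o)=o$. For fixed $\varepsilon>0$, and uniformly in the unit vector $e$,
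\[
\langle v,e\rangle\le\frac{f(y+\varepsilon|y|e)-f(y)}{\varepsilon|y|}
=\langle Ay,e\rangle+\frac{\varepsilon}{2}|y|\langle Ae,e\rangle+o(|y|).
\]
Thus $\limsup_{y\to o}|v-Ay|/|y|\le\varepsilon\|A\|/2$, and $\varepsilon$ is arbitrary.

Let $M=\{z\in\R^n:\dist(z,K)=1\}$. This is a compact $C^1$ hypersurface, since $\dist(\cdot,K)$ is $C^1$ with unit gradient outside $K$. For $z\in M$, let $\pi(z)$ be the point of $K$ nearest to $z$, and let $\xi(z)=z-\pi(z)$. The pair $(\pi(z),\xi(z))$ runs exactly once through all pairs $(x,u)$ in which $u$ is an outer unit normal at $x\in\partial K$; the inverse map is $(x,u)\mapsto x+u$. Hence
\begin{equation}
\label{eq_images}
\nu(K,E)=\xi(\pi^{-1}(E)),\qquad\tau(K,\omega)=\pi(\xi^{-1}(\omega)).
\end{equation}
Any two such pairs satisfy $\langle x-x',u-u'\rangle\ge0$, so
\[
|x-x'|^2+|u-u'|^2\le|(x+u)-(x'+u')|^2.
\]
Therefore $\pi:M\to\partial K$ and $\xi:M\to S^{n-1}$ are Lipschitz. Almost every $x\in\partial K$ belongs to only one pair, and so does almost every $u\in S^{n-1}$. Thus \eqref{eq_area} applies to both maps. Fix a null set $Z\subset M$ outside which both are differentiable.

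\begin{lemma}
\label{lemma_chain}
If $z_0\in M\setminus Z$ and $x_0=\pi(z_0)$ is normal, then $J\xi(z_0)=H_K(x_0)\,J\pi(z_0)$.
\end{lemma}

\begin{proof}
Use the notation of \eqref{eq_graph}. For $z\in M$ near $z_0$,
\[
\pi(z)=x_0+y-f(y)u_0,\qquad\xi(z)=\frac{u_0+v}{\sqrt{1+|v|^2}},
\]
with $y\in u_0^\perp$, $|y|\le|z-z_0|$ and $v\in\partial f(y)\subset u_0^\perp$. Since $f(y)=O(|y|^2)$, and $v=Ay+o(|y|)$ by \eqref{eq_subgradient},
\[
\pi(z)-x_0=y+o(|z-z_0|),\qquad\xi(z)-u_0=Ay+o(|z-z_0|).
\]
So $D\pi(z_0)$ takes values in $u_0^\perp$ and $D\xi(z_0)=A\,D\pi(z_0)$. Now take Jacobians.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_decomp}]
The set $\pi(Z)$ is null because $\pi$ is Lipschitz. Choose a Borel null set $N\supset\pi(Z)$ in $\partial K$ outside which all points are normal and $H_K$ is Borel. For a Borel set $E\subset\partial K\setminus N$, equations \eqref{eq_images} and \eqref{eq_area} and Lemma \ref{lemma_chain} give
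\[
C_0(K,E)=\int_{\pi^{-1}(E)}J\xi\,d\Hm=\int_{\pi^{-1}(E)}(H_K\circ\pi)\,J\pi\,d\Hm=\int_EH_K\,d\Hm.\qedhere
\]
\end{proof}

\section{A Further Application of Sections \ref{sec_proof} and \ref{sec_lip}}
\label{sec_further}

Exchanging the roles of $\pi$ and $\xi$ recovers the known equivalence of the three definitions in the introduction \cite{Le89,Sc93,Hu96}. For earlier use of the normal bundle in the study of affine surface area, see Hug \cite{Hu96b}.

\begin{theorem}
Under the hypotheses of Theorem \ref{thm_main}, the expressions \eqref{def_boundary}, \eqref{def_sphere} and \eqref{def_lutwak} are equal. Hence each of them equals the infimum in Theorem \ref{thm_main}.
\end{theorem}

\begin{proof}
Choose a Borel null set $N'\supset\xi(Z)$ in $S^{n-1}$ outside which $h_K$ is twice differentiable and $F_K$ is Borel. Suppose $u_0=\xi(z_0)\notin N'$, and let $A$ be the Hessian of $h_K$ at $u_0$. Since $\pi(z)\in\partial h_K(\xi(z))$ for all $z\in M$, equation \eqref{eq_subgradient} gives $D\pi(z_0)=A\,D\xi(z_0)$. As $D\xi(z_0)$ takes values in $u_0^\perp$, we get
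\begin{equation}
\label{eq_chain2}
J\pi=(F_K\circ\xi)\,J\xi\qquad\text{on }M\setminus\xi^{-1}(N').
\end{equation}
Consequently, for every Borel set $\omega\subset S^{n-1}\setminus N'$,
\[
S_K(\omega)=\int_{\xi^{-1}(\omega)}J\pi\,d\Hm=\int_\omega F_K\,d\Hm.
\]
Apply Lemma \ref{lemma_main} on $S^{n-1}$ with $(n,p)$ in place of $(p,q)$, and with $d\mu=h_K^{1-p}\,dS_K$, $\lambda=\Hm$ and $f=h_K^{1-p}F_K$. It says that \eqref{def_sphere} equals \eqref{def_lutwak}.

It remains to compare \eqref{def_boundary} with \eqref{def_sphere}. Consider
\begin{equation}
\label{eq_symmetric}
\int_M(J\xi)^{\frac{p}{n+p}}\left((h_K\circ\xi)^{1-p}\,J\pi\right)^{\frac{n}{n+p}}d\Hm.
\end{equation}
By \eqref{eq_area}, $J\pi=0$ almost everywhere on $\pi^{-1}(N)$, so this set may be discarded. On its complement, $J\xi=(H_K\circ\pi)J\pi$ and $\xi=\nu_K\circ\pi$. Thus \eqref{eq_area} with $\psi=\pi$ turns \eqref{eq_symmetric} into \eqref{def_boundary}. Likewise $J\xi=0$ almost everywhere on $\xi^{-1}(N')$. Discarding this set instead, and using \eqref{eq_chain2} and \eqref{eq_area} with $\psi=\xi$, turns \eqref{eq_symmetric} into \eqref{def_sphere}.
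\end{proof}

\end{document}
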